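\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Long-time dynamics of an inextensible interface]{Stability of the Two-Lobed Shape and Long-Time Dynamics of an Inextensible Interface in 2D Stokes Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behavior of a closed inextensible elastic interface in a two-dimensional Stokes fluid, for every enclosed area and every viscosity ratio. Each non-circular steady state has $m\ge2$ lobes, is nondegenerate, and has exactly $2(m-2)$ unstable directions. Every solution either converges exponentially to a steady state or approaches self-contact, and for generic data the only possible limit is the two-lobed shape. This proves a conjecture of Garc\'ia-Ju\'arez, Kuo and Mori. On an interval of areas determined by an energy condition, the $m$-lobed state is joined by a heteroclinic orbit to every state with fewer lobes. This disproves the divisibility rule that they proposed.
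\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

Let $\Gamma$ be a closed curve of length $2\pi$ bounding a domain $\Omega\subset\R^2=\C$. It is parametrized counterclockwise by $X(s,t)$, where $s\in\Sone=\R/2\pi\Z$ is arclength. Primes denote $\p_s$. We write $\tau=X'$ for the tangent, $n=-i\tau$ for the outer normal and $\kappa$ for the curvature, so that $\tau'=-\kappa n$ and $n'=\kappa\tau$. The viscosity $\mu(x)$ equals a constant $\mu\in(0,\infty)$ in $\Omega$ and equals $1$ outside. The equations are
\begin{equation}\label{stokes}
\begin{gathered}
\nabla\cdot\Sigma=0,\quad \nabla\cdot u=0\quad\text{in }\R^2\setminus\Gamma,\qquad \Sigma=2\mu(x)\nabla_{\rm S}u-pI,\\
[u]=0,\qquad [\Sigma n]=(\kappa'n+\lambda\tau)',\qquad \p_tX=u(X),\qquad |X'|=1 .
\end{gathered}
\end{equation}
Here $\nabla_{\rm S}u$ is the symmetric gradient, $[\,\cdot\,]$ is the interior trace minus the exterior trace, and $u,p\to0$ at infinity. The unknown $\lambda$ enforces inextensibility. With $\lambda=\sigma-\kappa^2/2$ this is the model of \cite{GKM}.

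The area $A$ of $\Omega$ is conserved, and the bending energy $E=\frac12\int\kappa^2ds$ decreases. If $A=\pi$, the curve is a circle at rest. We assume throughout that $0<A<\pi$.

Garc\'ia-Ju\'arez, Kuo and Mori \cite{GKM} proved local well-posedness for $\mu=1$, and drew the following picture from their simulations \cite[Sections 1.2 and 5.3]{GKM}. The two-lobed steady state should be the only stable one. The states with $m\ge3$ lobes should be saddles, joined to other steady states by heteroclinic orbits. Finally, an orbit joining $m$ lobes to $k\geq 3$ lobes should exist only if $k$ divides $m$. We prove the first assertion and the saddle property at every area. We also construct heteroclinic orbits and show that the last assertion is false.

\subsection{Angle Variable Reduction and Main Results}

Write $\tau=e^{i\theta}$ with $\theta=s+\varphi$, where $\varphi\in H^1(\Sone)$ is identified with $\varphi+2\pi$. Let $X=X_\varphi$ be the mean-zero primitive of $\tau-\frac1{2\pi}\int\tau$, and let $\mc A(\varphi)=\frac12\int\operatorname{Im}(\bar XX')$ be its signed area. We set
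\[
\mc M_A=\Big\{\varphi\in H^1:\int\tau=0,\ \mc A(\varphi)=A\Big\},\qquad
|X|_*=\inf_{s\ne\eta}\frac{|X(s)-X(\eta)|}{\dist(s,\eta)} .
\]
A curve in $\mc M_A$ is embedded if and only if $|X|_*>0$. The phase space is
\[
\mc O_A=\{\varphi\in\mc M_A\cap H^{5/2}:|X|_*>0\},
\]
with the topology of $H^{5/2}$. In Section \ref{sec4} we reduce \eqref{stokes} to an equation $\p_t\varphi=M_\varphi\varphi''$, which generates a local semiflow $\Phi_t$ on $\mc O_A$. Its steady states are the embedded critical points of $E$ on $\mc M_A$. The solutions of \cite{GKM} are smooth for $t>0$, so they are orbits of $\Phi$ from any positive time on.

The first result describes the steady states and does not involve the fluid.

\begin{thm}\label{thm1}
Let $0<A<\pi$. For each integer $m\ge2$ there is a critical point $\varphi_m$ of $E$ on $\mc M_A$ whose curvature has minimal period $2\pi/m$ and exactly $m$ maxima. Let $E_m(A)$ be its energy and let $\mc C_m=\{\varphi_m(\cdot+\alpha)+\gamma:\alpha,\gamma\in\R\}$ be its orbit under the symmetries. These critical points have the following properties.
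\begin{enumerate}
\item Every embedded critical point belongs to some $\mc C_m$.
\item The kernel of the Hessian of $E|_{\mc M_A}$ at $\varphi_m$ is the tangent plane of $\mc C_m$. The Morse index is $2(m-2)$.
\item $E_2(A)<E_3(A)<\cdots\to\infty$, and $\mc C_2$ is the set of minimizers of $E$ on $\mc M_A$.
\item There is $A_{\rm c}\in(0,\pi)$ such that $\varphi_2$ is embedded if and only if $A>A_{\rm c}$. Each $\varphi_m$ is embedded when $A$ is close enough to $\pi$.
\end{enumerate}
\end{thm}

The number $A_{\rm c}$ is given by an explicit equation in Lemma \ref{embed}. Numerically, $A_{\rm c}\approx0.271\pi$. We define the contact energy by
\[
E_{\rm c}(A)=\inf\{E(\varphi):\varphi\in\mc M_A,\ |X|_*=0\}.
\]
By \cite[Theorem 1.4]{MMR}, $4\pi E_{\rm c}(A)\geq C_{2T}\approx146.6$. Also $E_{\rm c}(A)\to\infty$ as $A\to\pi$ (Lemma \ref{contact}). Our main theorem is the following.

\begin{thm}\label{thm2}
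Let $0<\mu<\infty$ and $0<A<\pi$.
\begin{enumerate}
\item Each solution with initial datum $\varphi_0\in\mc O_A$ and maximal time $T_{\max}$ satisfies exactly one of the following:
\begin{enumerate}
\item[(a)] $T_{\max}=\infty$, and $\varphi(t)$ converges exponentially in $H^{5/2}$ to an embedded point of some $\mc C_m$. The center of the interface also converges exponentially.
\item[(b)] $|X(t)|_*\to0$ as $t\to T_{\max}$.
\end{enumerate}
If $E(\varphi_0)<E_{\rm c}(A)$, then \textup{(a)} holds.
\item If $A>A_{\rm c}$, the two-lobed states are Lyapunov stable in $H^1$. They attract every datum with energy below $\min\{E_3(A),E_{\rm c}(A)\}$, and this number exceeds $E_2(A)$.
\item Each embedded $\mc C_m$ with $m\ge3$ is unstable. The linearized flow has exactly $2(m-2)$ positive eigenvalues, counted with multiplicity. The data attracted to $\mc C_m$ form a meagre subset of $\mc O_A$.
\item Outside a meagre set of data, a solution converges to the two-lobed shape or satisfies \textup{(b)}. If $A>A_{\rm c}$, the data converging to the two-lobed shape are open and dense in $\mc O_A\cap\{E<E_{\rm c}(A)\}$. If $A\le A_{\rm c}$, then \textup{(b)} holds outside a meagre set.
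\end{enumerate}
\end{thm}

For the last result, let $A_m^*$ be the infimum of those $A$ for which $E_m<E_{\rm c}$ on $[A,\pi)$.

\begin{thm}\label{thm3}
For every $m\ge3$ we have $A_m^*<\pi$. If $0<\mu<\infty$ and $A_m^*<A<\pi$, then for every $k$ with $2\le k<m$ there is a solution, defined for all $t\in\R$, which converges to a point of $\mc C_m$ as $t\to-\infty$ and to a point of $\mc C_k$ as $t\to+\infty$.
\end{thm}

In particular, four lobes can relax to three. By Theorem \ref{thm1}(3), no orbit increases the number of lobes, so Theorem \ref{thm3} determines which of $\mc C_2,\dots,\mc C_m$ are connected. We do not decide here whether $T_{\max}$ is finite in case (b). Nor do we decide whether (b) occurs above the contact energy when $A>A_{\rm c}$.

Let us describe the strategy. The steady states solve an integrable equation, and the mean of their curvature is the logarithmic derivative of a theta function. As a function of the two parameters of the solution, this mean therefore satisfies Burgers' equation. This yields the exact formula \eqref{key} for the derivative of the area along a branch (Section \ref{sec2}). The derivative never vanishes, which forces the Hessian to be nondegenerate on the whole branch. The index can then be computed at the circle (Section \ref{sec3}). In Section \ref{sec4} we write \eqref{stokes} as a gradient flow whose mobility is controlled by a norm weaker than the energy. Section \ref{sec5} contains the proofs of Theorems \ref{thm2} and \ref{thm3}.

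\subsection{Historical Considerations and Related Problems}

The steady problem is that of an elastic ring under uniform pressure. It was integrated in elliptic functions by L\'evy, Halphen and Greenhill \cite{Levy,Hal,Green}. Tadjbakhsh and Odeh \cite{TO} proved the existence of buckled states, and Flaherty, Keller and Rubinow \cite{FKR} computed the onset of contact. The branches at fixed length and area are described in \cite{ACCG,VRBP}. The identities \eqref{first} below are classical and can be found in \cite{ACCG}.

Watanabe \cite{Wat} identified the minimizer near the circle; see also \cite{WT}. Murai, Matsumoto and Yotsutani \cite{MMY,Mur} represented all solutions by elliptic integrals and studied the global structure of the branches. We claim no priority for the existence and uniqueness of the branches or for the identification of the minimizer. We prove these facts because the argument needs them. The new static result is the nondegeneracy and the exact index along every branch, at all amplitudes. The shape equation also describes traveling waves of the modified KdV equation, and the link between indices of periodic waves and Jacobians of period maps appears in \cite{BJK}.

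On the dynamical side, the tension problem was solved in \cite{KLMR} and the local theory for $\mu=1$ is in \cite{GKM}. For open filaments, whose equilibria are straight, Zhou \cite{Zhou} obtained an energy threshold and an alternative similar to Theorem \ref{thm2}(1). Local gradient flows of $E$ at fixed area are studied by Okabe \cite{Oka} for inextensible curves, and by Hauser, Scharrer and West \cite{HSW} for curves of free length. Our convergence proof follows the {\L}ojasiewicz--Simon method \cite{Sim}. The use of equivariant topology to force connecting orbits is also known; see \cite{Bar}.

\section{Steady States}\label{sec2}

\subsection{The Shape Equation}

For $\psi\in H^1$ we have
\begin{equation}\label{var}
dE[\psi]=-\langle\varphi'',\psi\rangle,\qquad d\Big(\int\tau\Big)[\psi]=i\int\tau\psi,\qquad d\mc A[\psi]=\int(X\cdot\tau)\psi .
\end{equation}
The differentials of the constraints therefore span
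\[
\mc Z_\varphi=\{(PX-V)\cdot\tau:\ P\in\R,\ V\in\C\}.
\]
For a closed curve other than a circle, $(PX-V)\cdot\tau\equiv0$ implies $P=V=0$. Hence $\mc M_A$ is an analytic submanifold of codimension three, with tangent space $\mc Z_\varphi^\perp\cap H^1$. Orthogonality refers to $L^2$. In terms of Fourier coefficients,
\begin{equation}\label{area}
\mc A=\pi\sum_{j\ne0}|\hat\tau_j|^2/j .
\end{equation}
Thus $\mc A\le\pi$, with equality only for the circle.

A critical point satisfies $\kappa'=(PX-V)\cdot\tau$ for some $P,V$, and so it is smooth. The derivative of $(PX-V)\cdot n$ is then $\kappa\kappa'$. Hence, for a constant $\sigma$,
\begin{equation}\label{first}
\kappa'=(PX-V)\cdot\tau,\qquad \tfrac12\kappa^2-\sigma=(PX-V)\cdot n .
\end{equation}
Differentiating the first identity gives
\begin{equation}\label{shape}
\kappa''+\tfrac12\kappa^3-\sigma\kappa=P,\qquad \kappa'^2=R(\kappa):=-\tfrac14\kappa^4+\sigma\kappa^2+2P\kappa+\text{const}.
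\end{equation}
If $P\ne0$, we place the origin so that $V=0$. Then
\begin{equation}\label{curve}
PX=\kappa'\tau+(\tfrac12\kappa^2-\sigma)n,\qquad \kappa=c+\tfrac P2|X|^2
\end{equation}
for a constant $c$. Conversely, if $\kappa$ solves \eqref{shape} with $P\neq0$, the first formula in \eqref{curve} defines a curve with $X'=\tau$ that satisfies \eqref{first}.

\begin{lemma}\label{sign}
Let $\varphi$ describe a closed non-circular curve satisfying \eqref{first}. Then $P\ne0$. If the curve is embedded, then $P>0$.
\end{lemma}

\begin{proof}
Suppose $P=0$. Then $V\ne0$, and after a rotation $V>0$. Thus $\theta''=-V\cos\theta$ and $\kappa^2=2\sigma-2V\sin\theta$. Since $\theta$ takes every real value and is not at rest at $\pi/2$, we have $\sigma>V$ and $\kappa>0$. Then
\[
\int\sin\theta\,ds=\int_0^{2\pi}\frac{\sin\theta\,d\theta}{\sqrt{2\sigma-2V\sin\theta}}>0,
\]
so the curve is not closed.

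Now suppose that the curve is embedded and $P<0$. By \eqref{curve}, $\kappa$ is smallest where $|X|$ is largest, and it is positive there. So the curve is convex, and $h=X\cdot n$ satisfies $h_{\theta\theta}+h=1/\kappa$. By \eqref{first}, $h$ is a strictly increasing function of $1/\kappa$. Denoting its mean in $\theta$ by $\bar h$, we obtain
\[
0<\int_0^{2\pi}\frac{h-\bar h}{\kappa}\,d\theta=\int_0^{2\pi}\big((h-\bar h)^2-h_\theta^2\big)\,d\theta .
\]
This contradicts Wirtinger's inequality.
\end{proof}

Let $2\pi/m$ be the minimal period of $\kappa$, and write $\kappa(s)=mK(ms)$. Then $K$ has minimal period $2\pi$ and mean $\nu:=\langle K\rangle=1/m$. It solves \eqref{shape} with $\tilde\sigma=\sigma/m^2$ and $\tilde P=P/m^3$.

It is useful to allow real $m>1$. Every such $K$ with $\tilde P\neq0$ gives, by \eqref{curve}, a curve with $X(s+2\pi/m)=e^{2\pi i/m}X(s)$. The curve closes after length $2\pi$ when $m$ is an integer, and then $X$ has mean zero. For all real $m>1$ we define
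\begin{equation}\label{EA}
E=\frac m2\int_0^{2\pi/m}\kappa^2,\qquad A=\frac m2\int_0^{2\pi/m}X\cdot n=\pi\nu\,\frac{\langle K^2/2\rangle-\tilde\sigma}{\tilde P}.
\end{equation}

\subsection{Representation by Theta Functions}

Let $0<\beta<\ell$, and put $b=\ell-\beta$ and $q=e^{-\ell}$. Let $\wp,\zeta$ be the Weierstrass functions of the rhombic lattice $2\pi\Z+(\pi+i\ell)\Z$. We define
\begin{equation}\label{K}
K(s)=2i\Big[\zeta\big(s+\tfrac{ib}2\big)-\zeta\big(s-\tfrac{ib}2\big)-\zeta(ib)\Big],\qquad w(\beta,\ell)=\wp(ib)+\frac{\zeta(\pi)}\pi .
\end{equation}
The function $b\mapsto\wp(ib)$ is real. It increases from $-\infty$ to $\wp(i\ell)=\wp(\pi)$, with positive derivative on $(0,\ell)$, and it is symmetric about $b=\ell$. In particular $w_\beta<0$.

\begin{lemma}\label{rep}
The function \eqref{K} is a real solution of \eqref{shape} with minimal period $2\pi$ and
\begin{equation}\label{param}
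\tilde\sigma=-6\wp(ib),\qquad \tilde P=-4w_\beta>0,\qquad \langle K^2/2\rangle-\tilde\sigma=4w .
\end{equation}
Its real critical points are the multiples of $\pi$, and its quartic $R$ has exactly two real roots. Conversely, every solution with minimal period $2\pi$, $\tilde P>0$ and $\langle K^2/2\rangle>\tilde\sigma$ is a translate of \eqref{K}, with $w>0$.
\end{lemma}

\begin{proof}
The following computations hold for any conjugation-invariant lattice with real generator $2\pi$. The function $K$ is even, elliptic and real on $\R$. With $z=s-ib/2$,
\[
K=-2i\big(z^{-1}+\wp(ib)z+\tfrac12\wp'(ib)z^2+O(z^3)\big).
\]
Hence $K''+\frac12K^3+6\wp(ib)K-4i\wp'(ib)$ has no poles and vanishes at $z=0$, so it is zero. The addition theorem gives
\begin{equation}\label{Ksq}
K^2=-4\big[\wp(s+\tfrac{ib}2)+\wp(s-\tfrac{ib}2)+\wp(ib)\big].
\end{equation}
The mean of $\wp$ on a horizontal line without poles is $-\zeta(\pi)/\pi$. This proves \eqref{param}.

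In the rhombic case, the critical points of $K$ are $0$, $\pi$ and $(\pi\pm i\ell)/2$, modulo the lattice. The four critical values of an elliptic function of order two are distinct, and they are the roots of $R$. The last two are conjugate, hence not real. This proves the direct assertions.

For the converse, let $K_1<K_2$ be the extreme values of $K$. They are simple roots of $R$. The four roots have sum $0$, and the sum of their squares is $8\tilde\sigma$. Suppose that the other two roots coincide, at $r=-(K_1+K_2)/2$. Then $r\notin[K_1,K_2]$, and \eqref{shape} gives $(\log|K-r|)''=\frac14(r^2-K^2)$. Hence
\[
\langle K^2\rangle=r^2\le\tfrac14(K_1^2+K_2^2+2r^2)=2\tilde\sigma,
\]
which is excluded.

So $R$ has four distinct roots, and $K$ is elliptic of order two. Its lattice is invariant under conjugation and has real generator $2\pi$, so it is rectangular or rhombic. By \eqref{shape}, the poles are simple, with residues $\pm2i$ and no constant Laurent term. Translate so that $K$ is even. If $z_0$ is the pole with residue $-2i$, then both $-z_0$ and $\bar z_0$ have residue $2i$. Thus $2\operatorname{Re}z_0\in2\pi\Z$. After translating by a multiple of $\pi$ we may take $z_0=ib/2$ with $b>0$. Liouville's theorem then gives \eqref{K}.

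Suppose the lattice is rectangular, and let $e_3<e_2<e_1$ be the values of $\wp$ at the half-periods. Then $\wp\le e_3$ on the imaginary axis, while $e_3\le\wp\le e_2$ on the horizontal line through the imaginary half-period. Hence $w\le0$, which is excluded. So the lattice is rhombic. A translation by $\pi$ moves $z_0$ by $i\ell$ modulo the lattice, so we may take $0<b<2\ell$. Finally, $\tilde P>0$ gives $b<\ell$.
\end{proof}

We use the expansion \cite[\S23.8]{DLMF}
\[
\zeta(z)=\frac{\zeta(\pi)}\pi z+\frac12\cot\frac z2+2\sum_{j\ge1}\frac{(-q)^j}{1-(-q)^j}\sin jz,\qquad|\operatorname{Im}z|<\ell .
\]
Inserting it in \eqref{K}, we find
\begin{equation}\label{fourier}
K(s)=\nu+\sum_{j\ge1}a_j\cos js,\qquad a_j=4(qe^\beta)^{j/2}\,\frac{1-(-e^{-\beta})^j}{1-(-q)^j}>0,
\end{equation}
where
\[
\nu=2-\frac{2\zeta(\pi)}\pi b-2i\zeta(ib)=2-\coth\frac b2+4\sum_{j\ge1}\frac{(-q)^j}{1-(-q)^j}\sinh jb .
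\]
The first expression shows that $\nu_\beta=2w$. In the second, we expand the fractions in geometric series and sum over $j$ first. This gives
\begin{equation}\label{nu}
\nu=\tanh\frac\beta2+4\sinh\beta\sum_{j\ge1}\frac{(-q)^j}{1+2(-q)^j\cosh\beta+q^{2j}}=2\p_\beta\log\Theta .
\end{equation}
Here, by Jacobi's product formula \cite[\S20.5]{DLMF},
\begin{align*}
\Theta&=e^{-\ell/8}\cosh\frac\beta2\prod_{j\ge1}\big(1-(-q)^j\big)\big(1+2(-q)^j\cosh\beta+q^{2j}\big)\\
&=\sum_{j\ge0}(-1)^{j(j+1)/2}e^{-\ell(j+1/2)^2/2}\cosh\big((j+\tfrac12)\beta\big).
\end{align*}
We have $\Theta>0$ for $0\le\beta<\ell$. In the sum in \eqref{nu}, a term with odd $j$ is less than $-q^j$, and a term with even $j$ is less than $q^j$. Therefore
\begin{equation}\label{tanh}
\nu<\tanh(\beta/2)<1 .
\end{equation}

\subsection{The Branches}

By \eqref{EA} and \eqref{param}, $A=-\pi\nu w/w_\beta$.

\begin{prop}\label{branch}
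The map $(\beta,\ell)\mapsto(\nu,A)$ is an analytic diffeomorphism from $\{0<\beta<\ell,\ w>0\}$ onto $(0,1)\times(0,\pi)$. Each level set $\nu=1/m$ is a graph over an interval $\ell_m<\ell<\infty$, with $\ell_m>0$, along which $A$ increases from $0$ to $\pi$. As $\ell\to\infty$ on this graph, $\beta$ has a finite positive limit and $P\to m^2-1$.
\end{prop}

\begin{proof}
For fixed $\ell$, $\nu$ vanishes at $\beta=0$ and $\nu_\beta=2w$ is decreasing. So $0<\nu<1$ where $w>0$, and each value of $\nu$ is taken at most once there. By the implicit function theorem, the level set $\nu=1/m$ is the graph of an analytic function $\beta(\ell)$ on an open set $I\subset(0,\infty)$.

The series for $\Theta$ shows that $\Theta_\ell=-\frac12\Theta_{\beta\beta}$. Hence $\nu_\ell=-\frac12(\nu_{\beta\beta}+\nu\nu_\beta)$, that is,
\[
\nu_\ell=-w_\beta-\nu w,\qquad w_\ell=-\tfrac12w_{\beta\beta}-w^2-\tfrac12\nu w_\beta .
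\]
Along the level set we obtain
\begin{equation}\label{dbeta}
\frac{d\beta}{d\ell}=\frac\nu2+\frac{w_\beta}{2w}=\frac\nu2\Big(1-\frac\pi A\Big),
\end{equation}
and then
\[
\frac{dw}{d\ell}=-\frac{w_{\beta\beta}}2-w^2+\frac{w_\beta^2}{2w},\qquad
\frac{dw_\beta}{d\ell}=-\frac{w_{\beta\beta\beta}}2-3ww_\beta+\frac{w_\beta w_{\beta\beta}}{2w}.
\]
The differential equation of $\wp$ reads $w_\beta^2=-4C(w)$, with $C(w)=(w-w_1)(w-w_2)(w-\bar w_2)$. Here $w_1=w(0,\ell)>w>0$, and $w_2$ is not real because the lattice is rhombic. Thus $w_{\beta\beta}=-2C'(w)$ and $w_{\beta\beta\beta}=-2C''(w)w_\beta$. Substituting, and using Taylor's formula for the monic cubic $C$, we get
\begin{equation}\label{key}
\begin{split}
\frac{d}{d\ell}\log A&=\Big(\frac{C'}w-w-\frac{2C}{w^2}\Big)-\Big(C''-3w-\frac{C'}w\Big)\\
&=-\frac{2C(0)}{w^2}=\frac{2w_1|w_2|^2}{w^2}>0 .
\end{split}
\end{equation}

Let $\ell_0\in(0,\infty)$ be an endpoint of a component of $I$, and let $\beta_0$ be a limit point of $\beta(\ell)$ there. We have $\beta_0\ne0$ because $\nu(0,\ell_0)=0$. We have $\beta_0\ne\ell_0$ because $w\to-\infty$ as $b\to0$. Since $\ell_0\notin I$, it follows that $w(\beta_0,\ell_0)=0$, and so $A\to0$. By \eqref{key}, $\ell_0$ cannot be a right endpoint.

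Next, $w(0,\ell)=\Theta_{\beta\beta}/\Theta$ at $\beta=0$ has the sign of $1-9q-25q^3+49q^6+81q^{10}-\cdots$. This is negative at $q=1/9$, so $\log9\notin I$. Hence $I$ is empty or a half-line $(\ell_m,\infty)$ with $\ell_m\ge\log9$.

Finally, \eqref{nu} is analytic in $(\beta,q)$ near $q=0$, where it equals $\tanh(\beta/2)$. The implicit function theorem shows that $I$ contains all large $\ell$. In the limit, $\tanh(\beta/2)\to\nu$, $4w\to1-\nu^2$ and $-4w_\beta\to\nu(1-\nu^2)$. Thus $A\to\pi$ and $P\to m^2-1$. The map is bijective, and its Jacobian is nonzero by \eqref{key} and $\nu_\beta>0$.
\end{proof}

For real $m>1$ and $0<A<\pi$, let $\varphi_m=\sum_j(a_j/j)\sin(jms)$ be the solution with parameters $(1/m,A)$. By Lemma \ref{rep}, \eqref{EA}, \eqref{tanh} and Proposition \ref{branch}, every critical point in $\mc M_A$ with $P>0$ lies in some $\mc C_m$ with integer $m\ge2$. Together with Lemma \ref{sign}, this proves Theorem \ref{thm1}(1). As $A\to\pi$ we have $a_j=O(q^{j/2})$ and $\varphi_m\to0$ smoothly. So $\varphi_m$ is embedded for $A$ near $\pi$.

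\begin{prop}\label{order}
We have $\p_AE_m=-P<0$ and $\p_mE_m>0$. In particular,
\begin{equation}\label{asym}
E_m(A)=\pi+(m^2-1+o(1))(\pi-A)\qquad\text{as }A\to\pi .
\end{equation}
\end{prop}

\begin{proof}
Put $T=2\pi/m$, and let a dot denote differentiation along a path in the $(m,A)$ plane. We have $\theta(0)=0$, $\theta(T)=T$ and $X(T)=e^{iT}X(0)$. Differentiating \eqref{EA} and integrating by parts gives
\begin{align*}
(E/m)^{\cdot}&=\big(\kappa-\tfrac12\kappa^2\big)\big|_{s=T}\,\dot T-\int_0^T\kappa'\dot\theta,\\
(A/m)^{\cdot}&=\big(X\cdot n-\tfrac12|X|^2\big)\big|_{s=T}\,\dot T+\int_0^T(X\cdot\tau)\dot\theta .
\end{align*}
By \eqref{first} and \eqref{curve}, $(E/m)^\cdot+P(A/m)^\cdot=(c-\sigma)\dot T$. Therefore
\[
\dot E+P\dot A=\dot m\int_0^T\Big(\tfrac12\kappa^2+\tfrac P2X\cdot n+\sigma-c\kappa\Big)=\frac{P\dot m}2\int_0^T\big(\kappa|X|^2-X\cdot n\big).
\]
The derivative of $(X\cdot\tau)(X\cdot n)$ is $X\cdot n-\kappa|X|^2+2\kappa(X\cdot\tau)^2$. Hence
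\[
\dot E+P\dot A=\frac{\dot m}P\int_0^T\kappa\kappa'^2\,ds=\frac{2\dot m}P\int_\R\kappa\sqrt{R_+(\kappa)}\,d\kappa ,
\]
where $R_+=\max\{R,0\}$ and we used that $R$ has only two real roots. The last integral is positive, since $R(\kappa)-R(-\kappa)=4P\kappa>0$ for $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(3)]
The ordering follows from Proposition \ref{order}. If $E_m(A)$ stayed bounded as $m\to\infty$, the $2\pi/m$-periodic functions $\varphi_m$ would tend to zero uniformly. This would force $A=\pi$.

By the direct method, $E$ attains its minimum on $\{\int\tau=0,\ \mc A\le A\}$. A minimizer is not a circle. It satisfies \eqref{first} with $P\ge0$, and $P=0$ unless $\mc A=A$. By Lemma \ref{sign}, $P>0$ and $\mc A=A$. So it lies in some $\mc C_m$, and $m=2$ by the ordering.
\end{proof}

The next lemma completes the proof of Theorem \ref{thm1}(4).

\begin{lemma}\label{embed}
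On the branch $\nu=1/2$ there is exactly one point with $\ell=3\beta$. If $A_{\rm c}$ is its area, then $\varphi_2$ is embedded if and only if $A>A_{\rm c}$.
\end{lemma}

\begin{proof}
We work with the dilated curve of curvature $K$, for any $0<\beta<\ell$ with $\nu=1/2$. By \eqref{fourier} and \eqref{curve}, its point closest to the origin is $s=\pi$. Let $d$ be the value of $X\cdot n$ there. Since $\pi\equiv i\ell$ modulo the lattice, \eqref{first} and \eqref{Ksq} give
\[
\tilde Pd=4\big[\wp(ib)-\wp(i(\ell-b/2))\big].
\]
So $d$ has the sign of $\ell-3\beta$. If $d=0$, the curve passes twice through the origin. A Jordan curve with $X(s+2\pi)=-X(s)$ surrounds the origin, and has $X\cdot n>0$ at its closest point. Thus the curve is not embedded when $\ell\le3\beta$.

Suppose now that $\ell\ge3\beta$. By \eqref{tanh}, $e^{-\beta}<1/3$, and $qe^\beta\le e^{-2\beta}$. Hence \eqref{fourier} gives $a_1\le16/9$ and $a_j\le4\cdot\frac{28}{27}\cdot3^{-j}$ for $j\ge2$. Put $\vartheta(t)=\int_\pi^{\pi+t}K$ for $0\le t\le\pi$. Then
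\[
\vartheta(t)\ge\frac t2-\frac{16}9\sin t-\frac{28}{81}>-1.1-0.35>-\frac\pi2 ,
\]
because the first two terms are smallest at $\cos t=9/32$, where their sum is $-1.06\ldots$. Also $\vartheta$ is convex, $\vartheta(0)=0$ and $\vartheta(\pi)=\pi/2$.

Rotate so that this arc starts at $-id$ with tangent $1$. It ends on the real axis. Along it $\operatorname{Re}X$ is strictly increasing, and the derivative of $\operatorname{Im}X$ changes sign at most once, from negative to positive. So its interior is a graph in the open fourth quadrant. The whole curve is obtained by reflection in the two axes. It therefore has positive area, and it is embedded if $d>0$.

By \eqref{dbeta}, $\ell-3\beta$ is strictly increasing along the branch, and it tends to $+\infty$. At the endpoint $\ell=\ell_2$ the area is zero, so $\ell-3\beta<0$ there by what we have just proved. The lemma follows.
\end{proof}

Solving $\nu(\ell/3,\ell)=1/2$ numerically gives $P\approx5.247$, the contact pressure found in \cite{FKR}.

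\begin{lemma}\label{contact}
The function $E_{\rm c}$ is lower semicontinuous and tends to $\infty$ as $A\to\pi$. If $A>A_{\rm c}$, then $E_{\rm c}(A)>E_2(A)$. If $E_0<E_{\rm c}(A)$, then $|X|_*$ is bounded below by a positive constant on $\mc M_A\cap\{E\le E_0\}$.
\end{lemma}

\begin{proof}
Sets of bounded energy are precompact in $C^0$. Under uniform convergence of closed curves in the variable $\varphi$, both $\mc A$ and $|X|_*$ are continuous, and $E$ is lower semicontinuous. The assertions follow from this, from the equality case in \eqref{area}, and from Theorem \ref{thm1}(3) and (4).
\end{proof}

\section{Morse Index}\label{sec3}

Fix an integer $m\ge2$. By \eqref{var}, $\varphi_m$ is an unconstrained critical point of $E+P\mc A$. Hence the Hessian $\mc Q$ of $E|_{\mc M_A}$ is the restriction of $d^2(E+P\mc A)$ to $\mc T=\mc Z_{\varphi_m}^\perp\cap H^1$. It differs from $\|\psi\|_{H^1}^2$ by a compact form.

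\begin{prop}\label{kernel}
For every $A\in(0,\pi)$, the kernel of $\mc Q$ on $\mc T$ is spanned by $1$ and $\varphi_m'$.
\end{prop}

\begin{proof}
These two functions are in the kernel by symmetry. Conversely, an element $\psi$ of the kernel solves the linearization of the first identity in \eqref{first}, for some variations $\dot P,\dot V$. Since $\psi\in\mc T$, the variation of $X'$ equals that of $\tau$. We may thus linearize the derivation of \eqref{shape}, and $k=\psi'$ satisfies
\begin{equation}\label{lin}
k''+\big(\tfrac32\kappa^2-\sigma\big)k=\dot\sigma\kappa+\dot P
\end{equation}
for some $\dot\sigma$. Moreover,
\begin{equation}\label{side}
k\text{ is $2\pi$-periodic},\qquad\int k=0,\qquad\int\kappa k=dE[\psi]=0 .
\end{equation}

The triples $(k,\dot\sigma,\dot P)$ that solve \eqref{lin} on $\R$ form a four-dimensional space. Use $(\nu,A)$ as the parameters of $K$, and consider the solutions $rK(r(s-s_0);\nu,A)$ of \eqref{shape}. Differentiating at $(r,s_0,\nu)=(m,0,1/m)$ defines a linear map $J$ from the vectors $(\dot r,\dot s_0,\dot\nu,\dot A)$ into that space.

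Suppose that the image of such a vector satisfies \eqref{side}. Its component $k$ is $\dot r\,msK'(ms)$ plus a periodic function, so $\dot r=0$. Then $0=\int k=2\pi m\dot\nu$. Finally, $0=\int\kappa k=-P\dot A$ by Proposition \ref{order}. Thus $\dot r=\dot\nu=\dot A=0$ and $k=-\dot s_0\kappa'$.

Applied to $k=0$, this shows that $J$ is injective, hence onto. Applied to $k=\psi'$, it then shows that $\psi'$ is a multiple of $\kappa'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
It remains to compute the index. The space $\mc Z_{\varphi_m}$ is spanned by $\cos\theta$, $\sin\theta$ and $\kappa'/a_1$. By \eqref{fourier}, as $A\to\pi$ it converges to the span of $\cos s$, $\sin s$ and $\sin ms$. The form $d^2(E+P\mc A)$ converges in norm to $\mc Q_0=d^2(E+(m^2-1)\mc A)|_{\varphi=0}$.

Let $\psi=\sum\psi_je^{ijs}$ be real, with $\psi_{\pm1}=0$. From \eqref{area},
\[
\mc A(\epsilon\psi)=\pi-2\pi\epsilon^2\sum_{j\ge2}\frac{j^2}{j^2-1}|\psi_j|^2+O(\epsilon^3),
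\]
and therefore
\[
\mc Q_0(\psi)=4\pi\sum_{j\ge2}\frac{j^2(j^2-m^2)}{j^2-1}|\psi_j|^2 .
\]
On the limiting tangent space, $\mc Q_0$ has kernel $\operatorname{span}\{1,\cos ms\}$ and index $2(m-2)$. We thus have a continuous family of forms, each coercive up to a compact term, parametrized by $A\in(0,\pi]$. By Proposition \ref{kernel}, their nullity is always two. Hence their index is constant.
\end{proof}

Let $\rho$ denote the $H^1$ distance to the compact manifold $\mc C_m$. Taylor's formula and Proposition \ref{kernel} give $|E-E_m|\le C\rho^2$ and $\|d(E|_{\mc M_A})\|\ge\rho/C$ near $\mc C_m$. So, in an $H^1$ neighborhood of $\mc C_m$ in $\mc M_A$,
\begin{equation}\label{MB}
|E(\varphi)-E_m|\le C\dist_{H^{-1}}(\varphi'',\mc Z_\varphi)^2 .
\end{equation}

\section{Mobility Estimates}\label{sec4}

\subsection{Elimination of the Fluid and the Tension}

We use the standard theory of Stokes layer potentials \cite{Poz,MW}. Let $X$ be an embedded $C^{1,\alpha}$ curve. Let $F\in H^{-1/2}$ be a force density with zero mean, and let $U=\mc S_\mu F$ be the trace of the resulting velocity $u$. Put $\Delta=X(\eta)-X(s)$ and $\omega=\arg\Delta$. In complex notation, the single and double layer operators are
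\begin{align*}
\mc SF&=\frac1{4\pi}\int\Big(-\log|\Delta|\,F+\tfrac12F+\tfrac12e^{2i\omega}\bar F\Big)\,d\eta,\\
\mc DU&=-\frac1{2\pi}\int\big(U+e^{2i\omega}\bar U\big)\,\p_\eta\omega\,d\eta ,
\end{align*}
and $U$ satisfies
\begin{equation}\label{BIE}
\tfrac{1+\mu}2U-(1-\mu)\mc DU=\mc SF .
\end{equation}

Set $B=-\p_s\mc S_\mu\p_s$. By the weak form of the Stokes equations, $B$ is symmetric and
\[
\langle BN,N\rangle=\int2\mu(x)|\nabla_{\rm S}u|^2\,dx\qquad\text{for }F=N'.
\]
This vanishes if and only if $u=0$, that is, if and only if $F$ is a constant multiple of $n$. Hence
\begin{equation}\label{kerB}
\ker B=\{-i(PX-V):P\in\R,\ V\in\C\}.
\end{equation}
Since $\p_t\tau=-n\,\p_t\varphi$, system \eqref{stokes} is equivalent, up to the motion of the center, to
\begin{equation}\label{system}
n\,\p_t\varphi=B(\varphi''n+\lambda\tau).
\end{equation}
Write $B_{n\tau}\lambda=n\cdot B(\lambda\tau)$, and similarly for the other three blocks. The tangential part of \eqref{system} determines $\lambda$, and the normal part becomes
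\begin{equation}\label{flow}
\p_t\varphi=M_\varphi\varphi'',\qquad M_\varphi=B_{nn}-B_{n\tau}B_{\tau\tau}^{-1}B_{\tau n}.
\end{equation}

\begin{prop}\label{mob}
Let $c_\mu=1/(2+2\mu)$. There is an open set $\mc U\subset H^{7/8}$ of functions with embedded $X_\varphi$, containing all closed embedded non-circular curves, on which
\[
\varphi\mapsto M_\varphi-c_\mu|\nabla|\in\mc L(H^{1/2},H^{-1/4})
\]
is well defined and analytic. For closed curves in $\mc U$, the operator $M_\varphi$ is symmetric and nonnegative, with kernel $\mc Z_\varphi$. Uniformly on compact sets of such curves,
\begin{equation}\label{coerc}
\|M_\varphi g\|_{H^{-1/2}}^2\le C\langle M_\varphi g,g\rangle,\qquad \dist_{H^{1/2}}(g,\mc Z_\varphi)^2\le C\langle M_\varphi g,g\rangle .
\end{equation}
\end{prop}

\begin{proof}
Consider $\Xi(s,\eta)=(X(s)-X(\eta))/(e^{is}-e^{i\eta})$. The mode $e^{ijs}$ of $X$ contributes $|j|$ modes to $\Xi$, each of frequency $O(|j|)$, and different $j$ contribute different modes. Thus
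\[
\|\Xi\|_{H^{11/8}(\mathbb T^2)}\le C\|X\|_{H^{15/8}} .
\]
The space $H^{11/8}(\mathbb T^2)$ is an algebra, and $|\Xi|\ge|X|_*$. The function $\Xi$ is symmetric and equals $-ie^{i\varphi}$ on the diagonal of a closed curve, so it has a continuous argument. Hence $\log|\Xi|$, $\arg\Xi$ and $e^{2i\omega}=-e^{i(s+\eta)}\Xi/\bar\Xi$ depend analytically on $\varphi\in H^{7/8}$ in this algebra, near any closed embedded curve.

A kernel in $H^{11/8}(\mathbb T^2)$ defines a Hilbert--Schmidt operator from $H^{-1/2}$ to $H^{7/8}$. The kernel $-\frac1{4\pi}\log|e^{is}-e^{i\eta}|$ gives $\frac14|\nabla|^{-1}$. Also $\p_\eta\omega=\frac12+\p_\eta\arg\Xi$, so we may integrate by parts in $\mc D$. We conclude that
\[
\mc S-\tfrac14|\nabla|^{-1}\in\mc L(H^{-1/2},H^{7/8}),\qquad\mc D\in\mc L(H^{1/2},H^{7/8}),
\]
with analytic dependence on $\varphi$.

The operator on the left of \eqref{BIE} is therefore Fredholm of index zero on $H^{1/2}$. Suppose that $\mu\ne1$ and $U$ is in its kernel. The double layer potential of $U$ has continuous traction and decays at infinity. Its interior and exterior traces are $\mc DU\mp\frac12U$, which equal $\mu U/(1-\mu)$ and $U/(1-\mu)$. By Green's formula, its interior dissipation is $-\mu$ times its exterior dissipation. Both vanish, so the potential is zero outside, and $U=0$.

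Thus \eqref{BIE} is invertible, and $\mc S_\mu=\frac2{1+\mu}\big(\mc S+(1-\mu)\mc D\mc S_\mu\big)$. It follows that $B-c_\mu|\nabla|\in\mc L(H^{1/2},H^{-1/8})$ is analytic in $\varphi$.

Multiplication by $f\in H^{7/8}$ is bounded on $H^r$ for $|r|\le7/8$. Moreover, $[|\nabla|,f]$ maps $H^{1/2}$ to $H^{-1/4}$. This follows from $\big||j|-|k|\big|\le|j-k|$ and the product rule $H^{-1/8}\cdot H^{1/2}\subset H^{-1/4}$. Therefore the four operators
\[
B_{nn}-c_\mu|\nabla|,\qquad B_{\tau\tau}-c_\mu|\nabla|,\qquad B_{n\tau},\qquad B_{\tau n}
\]
belong to $\mc L(H^{1/2},H^{-1/4})$ and are analytic in $\varphi$. In particular $B_{\tau\tau}:H^{1/2}\to H^{-1/2}$ is Fredholm of index zero. If $B_{\tau\tau}\lambda=0$, then $\lambda\tau=-i(PX-V)$ by \eqref{kerB}, and so $(PX-V)\cdot\tau=0$. For a non-circular curve this gives $\lambda=0$. Invertibility is an open condition, which proves the first assertion.

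For a closed curve,
\[
\langle M_\varphi g,g\rangle=\min_\lambda\langle B(gn+\lambda\tau),gn+\lambda\tau\rangle .
\]
By \eqref{kerB}, this vanishes exactly when $g\in\mc Z_\varphi$. Since $M_\varphi:H^{1/2}\to H^{-1/2}$ is nonnegative and Fredholm, \eqref{coerc} holds. The constants are locally uniform because $M_\varphi$ and its three-dimensional kernel vary continuously.
\end{proof}

\subsection{The Semiflow}

Equation \eqref{flow} has the form $\p_t\varphi+c_\mu|\nabla|^3\varphi=f(\varphi)$, where $f:\mc U\cap H^{5/2}\to H^{-1/4}$ is analytic. On $H^{-1/4}$, the operator $1+c_\mu|\nabla|^3$ is sectorial, and $H^{5/2}$ is the domain of its power $11/12$. By \cite[Sections 3.3 and 3.4]{Hen}, there is a unique maximal solution $\Phi_t\varphi_0$ for each $\varphi_0\in\mc U\cap H^{5/2}$. The map $(t,\varphi_0)\mapsto\Phi_t\varphi_0$ is continuous on its open domain and analytic for $t>0$. By Duhamel's formula, $d\Phi_t(\varphi)\psi\to\psi$ as $t\to0$, locally uniformly in $\varphi$.

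The range of $B$ has zero mean, so \eqref{system} conserves $\int\tau$. For closed curves $X\cdot\tau\in\ker M_\varphi$, so the area is conserved as well. Thus $\mc O_A$ is invariant. On it,
\begin{equation}\label{diss}
\frac{dE}{dt}=-D(\varphi),\qquad D(\varphi)=\langle M_\varphi\varphi'',\varphi''\rangle .
\end{equation}
The steady states are the points with $\varphi''\in\mc Z_\varphi$, that is, the embedded critical points. The semiflow commutes with the shifts $\varphi\mapsto\varphi(\cdot+\alpha)$.

For $E_0,\delta>0$, let
\[
\mc K=\mc K(E_0,\delta)=\{\varphi\in\mc M_A:E\le E_0,\ |X|_*\ge\delta\}.
\]
This is a compact subset of $\mc U$ in the topology of $H^{7/8}$.

\begin{lemma}\label{smooth}
A solution that remains in $\mc K$ up to $T_{\max}$ is global. For $t\ge1$ it is bounded in $H^{21/8}$ by a constant that depends only on $\mc K$ and $\mu$.
\end{lemma}

\begin{proof}
On $\mc K$ we have $\|f(\varphi)\|_{H^{-1/4}}\le C\|\varphi'\|_{H^{3/2}}$. Starting from any time, which we call $0$, Duhamel's formula gives for $t\le1$
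\[
\|\varphi'(t)\|_{H^{3/2}}\le Ct^{-1/2}\|\varphi'(0)\|_{L^2}+C\int_0^t(t-t')^{-11/12}\|\varphi'(t')\|_{H^{3/2}}\,dt' .
\]
The singular Gronwall inequality \cite[Lemma 7.1.1]{Hen} yields $\|\varphi'(t)\|_{H^{3/2}}\le Ct^{-1/2}$. A second use of the formula, with the exponent $23/24$ in place of $11/12$, bounds $\|\varphi'(t)\|_{H^{13/8}}$ by $Ct^{-13/24}$. So the orbit is precompact in $\mc U\cap H^{5/2}$, and $T_{\max}=\infty$.
\end{proof}

\section{Long-Time Behavior}\label{sec5}

\subsection{Convergence}

Let $\mc V=\{E_m(A):m\ge2\}$. This set is locally finite.

\begin{lemma}\label{length}
On $\mc K\cap H^{5/2}$ we have $\dist(E,\mc V)\le CD$. If a solution lies in $\mc K$ for $t_1\le t\le t_2$, then
\begin{equation}\label{len}
\int_{t_1}^{t_2}\|\p_t\varphi\|_{H^{-1/2}}\,dt\le C\int_{t_1}^{t_2}\sqrt D\,dt\le C\big(E(t_1)-E(t_2)\big)^{1/2}.
\end{equation}
The constants depend only on $\mc K$ and $\mu$.
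\end{lemma}

\begin{proof}
If the first inequality fails, it fails along a sequence $\varphi^j\in\mc K$ with $D(\varphi^j)\to0$. We may assume that $\varphi^j$ converges in $H^{7/8}$. By \eqref{coerc}, $(\varphi^j)''=z_j+o(1)$ in $H^{1/2}$, with $z_j\in\mc Z_{\varphi^j}$. The $z_j$ are bounded in $H^{-1}$, and the spaces $\mc Z_{\varphi^j}$ converge in $H^{7/8}$. So a subsequence of $\varphi^j$ converges in $H^{5/2}$ to an embedded critical point. That point lies in some $\mc C_m$, and \eqref{MB} and \eqref{coerc} give a contradiction.

By \eqref{coerc} and \eqref{diss}, we now have
\[
\|\p_t\varphi\|_{H^{-1/2}}\le C\sqrt D\le C\dist(E,\mc V)^{-1/2}\,\Big|\frac{dE}{dt}\Big|
\]
almost everywhere on $\{D>0\}$. The integral of $\dist(e,\mc V)^{-1/2}$ over an interval $I\subset[0,E_0]$ is at most $C|I|^{1/2}$. This proves \eqref{len}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(1) and (2)]
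Suppose that (b) fails. Then $|X(t_j)|_*\ge2\delta$ for some $\delta>0$ and some sequence $t_j\to T_{\max}$. Let $\mc K=\mc K(E(\varphi_0),\delta)$. The energy converges as $t\to T_{\max}$. By \eqref{len} and interpolation with $H^1$, for large $j$ we have $\|\varphi(t)-\varphi(t_j)\|_{C^0}\le\delta/2$ as long as the solution stays in $\mc K$ after $t_j$. This bound implies $|X(t)|_*\ge3\delta/2$, so the solution never leaves $\mc K$.

By Lemma \ref{smooth} and \eqref{len}, the solution is global and converges in $H^{5/2}$. The limit is a steady state, so it lies in some $\mc C_m$. For large $t$, Lemma \ref{length} gives $dE/dt\le-(E-E_m)/C$. Then \eqref{len} gives exponential convergence in $H^{-1/2}$, and interpolation with $H^{21/8}$ gives it in $H^{5/2}$.

The velocity of the interface is $\mc S_\mu N'$, where $N=\varphi''n+\lambda\tau$. It vanishes for $N\in\ker B$. Since $B$ is Fredholm and $\langle BN,N\rangle=D$, the velocity is bounded in $H^{1/2}$ by $C\sqrt D$. So the center converges exponentially too. If $E(\varphi_0)<E_{\rm c}(A)$, Lemma \ref{contact} excludes (b). This proves (1).

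Let $A>A_{\rm c}$. Then $E_2<\min\{E_3,E_{\rm c}\}$, and by (1) every datum with energy below this minimum converges to $\mc C_2$. If $\varphi_0$ is close in $H^1$ to $\varphi_*\in\mc C_2$, then $E(\varphi_0)-E_2$ is small. By \eqref{len}, the solution stays close to $\varphi_*$ in $H^{-1/2}$. The identity
\[
\|\varphi'-\varphi_*'\|_{L^2}^2=2(E(\varphi)-E_2)+2\langle\varphi_*'',\varphi-\varphi_*\rangle
\]
shows that it stays close in $H^1$.
\end{proof}

\subsection{Saddles and Generic Data}

\begin{proof}[Proof of Theorem \ref{thm2}(3) and (4)]
Let $\varphi_*\in\mc C_m$ be embedded, with $m\ge3$.

\emph{Linearization.} On $\mc O_A$, equation \eqref{flow} reads $\p_t\varphi=-M_\varphi\nabla(E+P\mc A)$, because $\nabla\mc A\in\ker M_\varphi$. The $L^2$ gradient on the right vanishes at $\varphi_*$. So the linearized equation is $\p_t\psi=-L\psi$, with $L=M_{\varphi_*}\nabla^2(E+P\mc A)$.

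Give $Y=\mc Z_{\varphi_*}^\perp\cap H^{-1/2}$ the inner product $\langle M_{\varphi_*}^{-1}\cdot,\cdot\rangle$. By Proposition \ref{mob} its norm is equivalent to that of $H^{-1/2}$. Then $L$ is the self-adjoint operator on $Y$ associated with the form $\mc Q$. Its domain is $\mc T\cap H^{5/2}$ and its resolvent is compact. By Theorem \ref{thm1}(2), it has exactly $2(m-2)$ negative eigenvalues.

There are therefore data arbitrarily close to $\varphi_*$ with $E<E_m$. If such a solution stayed in a small $H^1$ neighborhood of $\mc C_m$, part (1) would give a point of $\mc V$ slightly below $E_m$. This is impossible, so $\mc C_m$ is unstable.

\emph{A cone condition.} Take a chart of $\mc O_A$ centered at $\varphi_*$ and modeled on $\mc T\cap H^{5/2}$, with the norm $\|(L+C)\psi\|_Y$ for a large $C$. Split vectors as $v=v_++v_-$, where $v_+$ is the component in the negative spectral subspace of $L$. In this chart $\Phi_1=e^{-L}+r$, where $r$ has Lipschitz constant $\epsilon$ on a small closed ball $\mc B$. The map $e^{-L}$ expands $v_+$ by at least a factor $\Lambda>1$ and does not expand $v_-$. We choose $\mc B$ so that $\Lambda-2\epsilon>1+2\epsilon$.

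Let $W$ be the closed set of points all of whose iterates under $\Phi_1$ stay in $\mc B$. The difference $v$ of two points of $W$ satisfies
\begin{equation}\label{cone}
\|v_+\|\le\|v_-\| .
\end{equation}
Otherwise the opposite strict inequality would persist under iteration, and $\|v_+\|$ would grow at least like $(\Lambda-2\epsilon)^j$.

Finitely many of the open balls cover $\mc C_m$. So the data attracted to $\mc C_m$ lie in a countable union of sets $\Phi_T^{-1}(W)$, with $T$ a positive integer. Each of these is closed in the open domain of $\Phi_T$. It suffices to show that it has empty interior.

\emph{Empty interior.} Let $\varphi_0$ be an interior point, and write $\varphi(t)=\Phi_t\varphi_0$. For small $t_0>0$, the point $\varphi(t_0)$ is also interior. By \eqref{cone}, the range of $d\Phi_T(\varphi(t_0))$ is not dense in the tangent space at $\varphi(T')$, where $T'=T+t_0$. Let $\xi$ be a nonzero continuous functional on that tangent space which annihilates the range.

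Let $\Pi_\varphi$ be the $L^2$ projection onto $\mc Z_\varphi^\perp$. For $\psi\in H^{5/2}$, the function
\[
g(t)=\xi\big(d\Phi_{T'-t}(\varphi(t))\,\Pi_{\varphi(t)}\psi\big)
\]
is analytic on $(0,T')$. By the chain rule it vanishes on $(0,t_0]$, so it vanishes identically. Letting $t\to T'$ gives $\xi(\Pi_{\varphi(T')}\psi)=0$ for all $\psi$. This contradicts $\xi\ne0$ and proves (3).

The first assertion of (4) follows from (1) and (3). The last one follows because $\mc C_2$ is not embedded for $A\le A_{\rm c}$. For $A>A_{\rm c}$, the basin of $\mc C_2$ consists of the data whose orbits enter $\{E<\min\{E_3,E_{\rm c}\}\}$, so it is open. It is dense in $\mc O_A\cap\{E<E_{\rm c}\}$ by (1), (3) and Baire's theorem.
\end{proof}

\subsection{Heteroclinic Orbits}

Fix $m\ge3$. By \eqref{asym} and Lemma \ref{contact}, $A_m^*<\pi$. Put $E^+=\min\{E_{m+1},E_{\rm c}\}$, and let
\[
S=\Big\{\phi\in\operatorname{span}\{\cos js,\sin js:2\le j\le m\}:\ \int(\phi'^2-\phi^2)=2\Big\}.
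\]
This is a sphere in $\C^{m-1}$, on which shifts act with weights $2,\dots,m$.

\begin{lemma}\label{sphere}
If $A_m^*<A<\pi$, there is a continuous map $h:S\to\mc O_A$ which commutes with shifts and satisfies $E\circ h<E^+(A)$.
\end{lemma}

\begin{proof}
First let $\epsilon=\sqrt{\pi-A}$ be small. Take the convex curve with support function $1+\epsilon\phi(\theta)$. Put $g=\phi+\phi''$, and parametrize the curve by the arclength $s=\theta+\epsilon G(\theta)$, where $G$ is the mean-zero primitive of $g$. The resulting function $\varphi=\theta-s$ depends equivariantly on $\phi$. The length is $2\pi$, the area is $\pi-\epsilon^2$, and
\[
E=\frac12\int_0^{2\pi}\frac{d\theta}{1+\epsilon g}\le\pi+(m^2-1)\epsilon^2+O(\epsilon^3).
\]
By \eqref{asym} and Lemma \ref{contact}, this is less than $E^+(A)$ for $A$ near $\pi$.

Now let $I\subset(A_m^*,\pi)$ be a compact interval. By lower semicontinuity, $E^+-E_m\ge3\epsilon_0$ on $I$ for some $\epsilon_0>0$. Suppose that $h$ exists for an area $a\in I$. Every orbit starting in $h(S)$ converges to some $\mc C_j$ with $j\le m$. Since $S$ is compact, replacing $h$ by $\Phi_t\circ h$ with $t$ large gives $E\circ h<E_m(a)+\epsilon_0$.

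To change the area, let $z$ be the component of $X\cdot\tau$ orthogonal to $\cos\theta$ and $\sin\theta$. Consider the vector field $Z=z/\|z\|_{L^2}^2$. It is smooth on $H^{5/2}$ near closed non-circular curves, and it is equivariant. By \eqref{var}, its flow preserves closedness and changes the area at unit rate. On closed curves with bounded energy and area in $I$, compactness bounds $\|z\|_{L^2}$ from below. Hence, on such curves,
\[
\|Z\|_{H^1}\le C,\qquad\|Z\|_{H^{5/2}}\le C(1+\|\varphi'\|_{H^{3/2}}).
\]
So there is $\rho>0$, independent of $a\in I$, with the following property. For $a'\in I$ with $|a'-a|\le\rho$, the flow carries $h(S)$ into $\mc M_{a'}\cap H^{5/2}$ and changes $E$ by less than $\epsilon_0$, while $|E_m(a')-E_m(a)|<\epsilon_0$. The new map has energy below $E^+(a')$, so its image is embedded. Finitely many such steps reach every point of $I$.
\end{proof}

We use the following Borsuk--Ulam theorem \cite{FHR}. \emph{If the circle acts linearly on $\C^{d+1}$ and $\C^d$ with nonzero weights, then every continuous equivariant map from the unit sphere of $\C^{d+1}$ to $\C^d$ has a zero.}

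\begin{proof}[Proof of Theorem \ref{thm3}]
Take $h$ from Lemma \ref{sphere}, and choose $E_0$ with $\max\{E_m,\max E\circ h\}<E_0<E^+(A)$. We work in the forward invariant set $\mc N=\mc O_A\cap\{E\le E_0\}$. By Lemma \ref{contact} it lies in some $\mc K$. Every orbit in $\mc N$ converges to one of $\mc C_2,\dots,\mc C_m$.

For $2\le j\le m$, let $b_j(\varphi)=\int\varphi e^{-ijs}ds$. By \eqref{fourier}, $|b_j|$ equals a positive constant $2\rho_j$ on $\mc C_j$. For $\delta>0$ define
\[
\chi_j=(\delta-|E-E_j|)_+\,(|b_j|-\rho_j)_+,\qquad
F_j(\varphi)=\int_0^\infty e^{-t}\,\chi_j(\Phi_t\varphi)\,b_j(\Phi_t\varphi)^{m!/j}\,dt .
\]
Each $F_j:\mc N\to\C$ is bounded, continuous and equivariant with weight $m!$. The function $\chi_j$ is a positive constant on $\mc C_j$.

We take $\delta$ smaller than the gaps between $E_2,\dots,E_m$. Along an orbit, the times at which $|E-E_j|<\delta$ form an interval. By \eqref{len}, $b_j$ varies by at most $C\sqrt\delta$ on that interval. For small $\delta$, all nonzero values of the integrand of $F_j$ therefore lie in one open half-plane through the origin. Hence
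\begin{equation}\label{zero}
F_j(\varphi)=0\iff\chi_j(\Phi_t\varphi)=0\ \text{ for all }t\ge0 .
\end{equation}
In particular, $F_j(\varphi)\ne0$ if the orbit of $\varphi$ converges to $\mc C_j$.

Fix $k$ with $2\le k<m$. For each $\epsilon>0$, the Borsuk--Ulam theorem gives $\varphi^\epsilon\in h(S)$ that solves the $m-2$ equations
\[
F_j=0\quad(j\ne k,m),\qquad F_k+\epsilon F_m=0 .
\]
The orbit of $\varphi^\epsilon$ can only converge to $\mc C_k$ or $\mc C_m$. In the second case $E\ge E_m$ along it, so $F_k=0$ while $F_m\ne0$. This is impossible, so the orbit converges to $\mc C_k$.

Along a sequence $\epsilon\to0$, the points $\varphi^\epsilon$ converge to some $\varphi^0\in h(S)$. We have $F_j(\varphi^0)=0$ for all $j<m$, so the orbit of $\varphi^0$ converges to $\mc C_m$. Put $E^*=(E_{m-1}+E_m)/2$. For small $\epsilon$ there is a time $t_\epsilon$ with $E(\Phi_{t_\epsilon}\varphi^\epsilon)=E^*$. By continuous dependence, $t_\epsilon\to\infty$.

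By Lemma \ref{smooth} and a diagonal argument, a subsequence of the orbits $t\mapsto\Phi_{t_\epsilon+t}\varphi^\epsilon$ converges to a solution $\psi(t)$ in $\mc N$, defined for all $t\in\R$. It satisfies $E(\psi(0))=E^*$. For all $t\in\R$ and $T>0$,
\[
E(\psi(t))\le\lim_{\epsilon\to0}E(\Phi_T\varphi^\epsilon)=E(\Phi_T\varphi^0),
\]
so $E(\psi(t))\le E_m$. By \eqref{zero}, $\chi_j(\psi(t))=0$ for all $t$ and all $j\ne k,m$.

By \eqref{len} and Lemma \ref{smooth}, $\psi(t)$ converges to steady states as $t\to\pm\infty$. The backward limit has energy in $[E^*,E_m]$, so it lies in $\mc C_m$. The forward limit has energy at most $E^*$, and it does not lie in $\mc C_j$ for $j\ne k,m$. So it lies in $\mc C_k$.
\end{proof}

\end{document}
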